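\documentclass[12pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=blue}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\def\bs{\boldsymbol}
\def\t{^{\top}}
\def\ve{\varepsilon}
\def\R{\mathbb{R}}

\begin{document}

\title{\textbf{Sharp Bounds on the Number of Observationally Equivalent Discount Factors in Dynamic Discrete Choice Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how many discount factors can rationalize the same data in a stationary dynamic discrete choice model with $J$ states and linear restrictions on payoffs. The existing bound is $J-1$, whatever the number $d$ of overidentifying restrictions. Without any rank condition, we reduce the identifying equations to $d$ polynomials whose degrees \emph{sum} to at most $J-1$, and we list the sets that can arise as identified sets. Suppose the payoff of one action is known. For almost all transition matrices, and simultaneously for all payoffs whose surplus varies across states, the identified set has at most $\lceil (J-1)/d\rceil$ points, and at most $\lfloor J/(d-1)\rfloor$ if the choice is binary. Exclusion restrictions attain the resulting bound. In logit and other analytic models, we find the exact bound for every system of linear restrictions. In dynamic games with exchangeable rivals, a generic rank condition replaces a bound exponential in the number of firms by four.
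\end{abstract}

\newpage

\section{Introduction}

Counterfactuals from a dynamic discrete choice model depend on the discount factor, about which choice probabilities alone say nothing \citep{rust94,mt02}. Restrictions on payoffs supply the missing information, but they may leave several candidates. In a three-state example of \citet{ad20}, discount factors of $0.34$ and $0.95$ fit the same data under an exclusion restriction. A researcher therefore needs to know how many candidates can survive, and how many restrictions guarantee that only one does. This paper gives answers that hold uniformly over payoffs.

\citet{ad20} show that one exclusion restriction confines the discount factor $\beta$ to a discrete set, and \citet{adi20} bound the size of this set by the number of states $J$. \citet{hks26}, henceforth HKS, allow general linear restrictions. Under a rank condition, their Proposition 1 describes the identified set by $d$ polynomials of degree at most $J$, where $d$ counts the overidentifying restrictions. Unless the polynomials vanish identically, the set has at most $J-1$ points. Outside models with finite dependence, this is the best bound we know of. It does not improve as restrictions are added.

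We make three contributions. First, for arbitrary transitions and restrictions, we replace the polynomials of HKS by $d$ polynomials whose degrees add up to at most $J-1$. The degrees are the Kronecker indices of a matrix pencil and do not depend on the payoff or the shock distribution. No rank condition is needed. The largest index is the exact worst-case size of a finite identified set, in a sense made precise in Proposition \ref{prop:sharp}.

Second, and this is our main result, we find the optimal bound for generic transitions. With $K$ actions, one of which has a known payoff, it is
\begin{equation}\label{eq:bound}
b(J,K,d)\coloneqq
\begin{cases}
\left\lceil \dfrac{J-1}{d}\right\rceil & \text{if } K\geq3 \text{ or } d=1,\\[2.5ex]
\min\left\{\left\lceil \dfrac{J-1}{d}\right\rceil,\left\lfloor \dfrac{J}{d-1}\right\rfloor\right\} & \text{if } K=2 \text{ and } d\geq2 .
\end{cases}
\end{equation}
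The bound holds for any known shock distribution. It covers every payoff except those with the same surplus in all states, at which $\beta$ is never identified. In particular, it gives the exact number of restrictions that ensures point identification at all these payoffs. When the surplus function is analytic, as in the logit model, Proposition \ref{prop:main} gives the exact bound for each system of linear restrictions, with or without a normalization.

Third, we consider dynamic games with $N$ firms and $m_s$ exogenous states, where the identifying polynomials of HKS have degree up to $K^Nm_s$. When a firm's payoff is exchangeable in its rivals' actions and a generic rank condition holds, degree four suffices for all $N\geq3$, $K$, and $m_s$.

For a given transition law \emph{and} a given right-hand side of the restrictions, we have an upper bound that is not always attained. Proposition \ref{prop:np} shows that computing the exact worst case in this setting is NP-hard.

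\subsection{Related literature}

We work with the representation of \citet{hm93} and \citet{am11}. \citet{kom18} identify $\beta$ when payoffs are linear in parameters. \citet{ad20} and HKS show that finite dependence lowers the degree of the identifying polynomials. Our low-degree equations can be read as finite dependence with signed weights, an idea due to \citet{am19} and extended by \citet{hk24}. Closest in technique, \citet{ll26a} use an observability rank condition to fix the order of a recurrence that identifies $\beta$ from time variation in binary logit choice probabilities. Their argument gives no information when these probabilities are stationary, which is our case. \citet{ll26b} study identification in games from variation across environments, whereas we observe a single environment.

The linear algebra that we use is classical. It consists of Kronecker's canonical form \citep{gant59}, the fact that a generic pencil has nearly equal indices \citep{vd79,de95}, and the link between these indices and observability \citep{kailath80,bt12}. Our dimension count follows the idea behind the theorem of \citet{sontag02} that $2k+1$ generic experiments suffice for a model with $k$ parameters. What is new is the resulting bounds on the identified set and the proofs that they are attained.

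Section \ref{sec:single} treats single-agent models, and Section \ref{sec:fd} connects the results to finite dependence. Section \ref{sec:example} contains the example behind the hardness result. Section \ref{sec:game} turns to games, and Section \ref{sec:conclusion} concludes. All proofs are in the Appendix.

\section{Identification in Single-Agent Models}\label{sec:single}

We write $\rk$, $\Ker$, and $\Ran$ for the rank, null space, and column space of a matrix, and $\bs 1$ for a vector of ones. ``Almost all transitions'' refers to Lebesgue measure on the $K$-tuples of $J\times J$ stochastic matrices.

\subsection{Framework and basic assumptions}

There are $J\geq2$ observed states $x^1,\ldots,x^J$ and $K\geq2$ actions. Action $k$ pays $u_k(x)+\ve_k$ and moves the state according to the known stochastic matrix $\bs Q_k$, independently of $\bs\ve$. Given $x$, the vector $\bs\ve$ is independent of the past and has a known density with full support and a finite mean. The horizon is infinite, and the discount factor is $\beta\in[0,1)$. The surplus function
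\[
\Phi_x(\bs v)\coloneqq E\big[\max_k(v_k+\ve_k)\,\big|\,x\big]
\]
is convex and continuously differentiable, its gradient is the vector of choice probabilities, and $\Phi_x(\bs v+\kappa\bs 1)=\Phi_x(\bs v)+\kappa$. The value function $\bs V$ is the unique solution of $V(x)=\Phi_x(\bs v(x))$ with $\bs v_k=\bs u_k+\beta\bs Q_k\bs V$.

The choice probabilities are in one-to-one correspondence with the contrasts $z_k(x)=v_k(x)-v_K(x)$ \citep[Proposition 1]{hm93}. We therefore take $\bs z=(\bs z_1,\ldots,\bs z_{K-1})\in\R^{J(K-1)}$ as the data. With $\bs z_K=\bs 0$, put $\psi_k(x)\coloneqq\Phi_x(\bs z(x))-z_k(x)$. Stack $\bs u_k$, $\bs\psi_k$, and $\bs Q_k$ over $k$ into $\bs U$, $\bs\Psi(\bs z)$, and $\bs T$, and stack $K$ identity matrices into $\bs E$. Then $(\beta,\bs U)$ generates $\bs z$ if and only if
\begin{equation}\label{eq:model}
\bs U+\bs\Psi(\bs z)=(\bs E-\beta\bs T)\bs V
\end{equation}
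for some $\bs V$, which is then the value function. Indeed, \eqref{eq:model} says that $v_k(x)=V(x)-\Phi_x(\bs z(x))+z_k(x)$. This holds exactly when $\bs v$ has contrasts $\bs z$ and $\Phi_x(\bs v(x))=V(x)$.

\begin{assumption}\label{as:R}
Payoffs obey $r$ known, linearly independent restrictions $\bs R\bs U=\bs c$.
\end{assumption}

We call $\bs U$, or the pair $(\beta,\bs U)$, \emph{admissible} if $\bs R\bs U=\bs c$. The identified set $\mathcal B(\bs z)$ collects the discount factors of the admissible pairs that generate $\bs z$. Additional inequality restrictions can only shrink this set, so our upper bounds apply to them as well.

The level of $\bs V$ plays no role, because $\bs R(\bs E-\beta\bs T)\bs 1=(1-\beta)\bs R\bs 1$. To remove it, let $n\coloneqq J-1$, and let the $J\times n$ matrix $\bs\Xi$ append a zero to a vector. Let $\bs\Gamma$ be an $m\times r$ matrix of full row rank whose null space is spanned by $\bs R\bs 1$. Thus $m=r-1$ if $\bs R\bs 1\neq\bs 0$, and $m=r$ otherwise. Define
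\[
\bs A\coloneqq\bs\Gamma\bs R\bs E\bs\Xi,\qquad
\bs B\coloneqq\bs\Gamma\bs R\bs T\bs\Xi,\qquad
\bs y(\bs z)\coloneqq\bs\Gamma(\bs c+\bs R\bs\Psi(\bs z)),\qquad
s\coloneqq\rk(\bs A).
\]
The $m\times n$ matrix $\bs A$ depends only on the restrictions. By \eqref{eq:model},
\begin{equation}\label{eq:idset}
\mathcal B(\bs z)=\{\beta\in[0,1):\bs y(\bs z)\in\Ran(\bs A-\beta\bs B)\}.
\end{equation}
An admissible pair satisfies $\bs y=(\bs A-\beta\bs B)\bs w$, where $\bs w\coloneqq(V(x^j)-V(x^J))_{j<J}$ is its vector of \emph{relative values}.

We call $\bs U$ \emph{flat} if $\Phi_x(\bs u(x))$ is the same in all states. By the Bellman equation, $\bs w=\bs 0$ if and only if $\bs U$ is flat. In that case $\bs y=\bs 0$ and $\mathcal B=[0,1)$. In a logit model with $\bs u_K=\bs 0$, the payoff is flat exactly when the probability of action $K$ does not vary with the state.

\subsection{Identification of $\beta$ under arbitrary transitions}\label{sec:any}

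Let $\bs L_\eta(\beta)$ be the $(\eta+1)\times\eta$ matrix with $-\beta$ on the diagonal, ones just below it, and zeros elsewhere. For $\eta=0$ it contributes a zero row. If vectors are read as coefficients of polynomials in $\tau$, then $\bs L_\eta(\beta)$ is multiplication by $\tau-\beta$.

Kronecker's theorem \citep[Chapter XII]{gant59} states that for any real $m\times n$ matrices $\bs A$ and $\bs B$ there are real nonsingular matrices $\bs G$ and $\bs H$, independent of $\beta$, such that
\begin{equation}\label{eq:kcf}
\bs G(\bs A-\beta\bs B)\bs H=\diag\big(\bs L_{\eta_1}(\beta),\ldots,\bs L_{\eta_d}(\beta),\bs N(\beta),\bs W(\beta)\big).
\end{equation}
Here $\bs N(\beta)$ is square and its determinant is not identically zero. The block $\bs W(\beta)$ is a direct sum of transposed $\bs L$ blocks, so it has full row rank for every $\beta$. Any block may be absent. The \emph{indices} $\eta_1\geq\cdots\geq\eta_d\geq0$ are unique, and we set $\eta_1=0$ if $d=0$. \citet{vd79} gives an algorithm that computes them.

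The number of indices is $d=m-\max_\beta\rk(\bs A-\beta\bs B)$, the number of overidentifying restrictions. Let $\mathcal E$ be the finite set of zeros of $\det\bs N(\beta)$ in $[0,1)$, which are the points where the rank of $\bs A-\beta\bs B$ drops. Under the rank condition in Proposition 1 of HKS, $d=r-J$, $s=J-1$, and $\mathcal E$ is empty.

Let $f_i(\tau;\bs y)$ be the polynomial of degree at most $\eta_i$ whose coefficients form the $i$th block of $\bs G\bs y$. Likewise, the $i$th block of $\bs H^{-1}\bs w$ defines a polynomial $q_i(\tau;\bs w)$ of degree less than $\eta_i$. Put
\[
\mathcal V_0\coloneqq\{\bs w\in\R^n:q_1(\cdot\,;\bs w)=\cdots=q_d(\cdot\,;\bs w)=0\}.
\]
This subspace has codimension $\eta_1+\cdots+\eta_d$.

\begin{proposition}\label{prop:form}
Suppose Assumption \ref{as:R} holds.
\begin{enumerate}
\item[(a)] $\eta_1+\cdots+\eta_d\leq s\leq J-1$.
\item[(b)] Every $\beta\in\mathcal B(\bs z)$ solves $f_1(\beta;\bs y)=\cdots=f_d(\beta;\bs y)=0$. Every solution in $[0,1)\setminus\mathcal E$ belongs to $\mathcal B(\bs z)$.
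\item[(c)] Let $\bs z$ be generated by an admissible pair $(\beta_0,\bs U)$ with relative values $\bs w$. Then
\begin{equation}\label{eq:factor}
f_i(\tau;\bs y)=(\tau-\beta_0)\,q_i(\tau;\bs w),\qquad i=1,\ldots,d.
\end{equation}
If $\bs w\notin\mathcal V_0$, then $|\mathcal B(\bs z)|\leq\min\{\eta_i:q_i(\cdot\,;\bs w)\neq0\}\leq\eta_1$. If $\bs w\in\mathcal V_0$, then $\mathcal B(\bs z)\supseteq[0,1)\setminus\mathcal E$.
\end{enumerate}
\end{proposition}

Part (a) turns the bound of HKS on each degree into a bound on the sum of the degrees. Part (c) replaces their proviso that the polynomials not vanish identically by a linear condition on the value function. The next result shows that $\eta_1$ cannot be lowered.

\begin{proposition}\label{prop:sharp}
Suppose Assumption \ref{as:R} holds, and fix $\bs T$ and $\bs R$.
\begin{enumerate}
\item[(a)] Fix $\bs z$ and let $\bs c$ range over $\R^r$. A nonempty subset of $[0,1)$ occurs as $\mathcal B(\bs z)$ if and only if it has at most $\eta_1$ points or its complement in $[0,1)$ lies in $\mathcal E$.
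\item[(b)] Fix $\bs c$, and suppose that the restrictions do not involve the payoff of some action. Then every nonempty subset of $[0,1)$ with at most $\eta_1$ points equals $\mathcal B(\bs z)$ for some $\bs z$.
\end{enumerate}
\end{proposition}

\subsection{Identification of $\beta$ under generic transitions}\label{sec:generic}

We now fix $(\bs R,\bs c)$ and study the worst case
\[
\mu(\bs T)\coloneqq\max\{|\mathcal B(\bs z)|:\bs z\in\R^{J(K-1)},\ \mathcal B(\bs z)\text{ is finite}\},
\]
with $\max\emptyset=0$. Proposition \ref{prop:form} gives $\mu(\bs T)\leq\eta_1$.

\begin{assumption}\label{as:count}
$m>n$ and $s\geq1$.
\end{assumption}

Nothing is lost by this assumption. If $s=0$, all indices are zero. If $m\leq n$, then $\bs B$ has full row rank for almost all transitions, so that $d=0$. In both cases $\mu(\bs T)=0$, and the identified set is infinite at every admissible pair.

\begin{lemma}\label{lem:generic}
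Suppose Assumptions \ref{as:R} and \ref{as:count} hold. Outside the zero set of a nonzero polynomial in the transition probabilities, $d=m-n$, every index equals $\lfloor s/d\rfloor$ or $\lceil s/d\rceil$, and $\mathcal V_0=\Ker(\bs A)$.
\end{lemma}

The lemma gives $\mu(\bs T)\leq\lceil s/d\rceil$. This is not always sharp, because $\bs y(\bs z)$ traces out a nonlinear set that may be too small to produce that many common roots. The roots depend only on the direction of $\bs y$, so the relevant dimension is
\[
e\coloneqq\max_{\bs z}\ \dim\mathcal T(\bs z)-1,\qquad
\mathcal T(\bs z)\coloneqq\Ran\big[\bs y(\bs z),\ \partial\bs y(\bs z)/\partial\bs z\t\big].
\]
The integer $e$ depends on $(\bs R,\bs c)$ and the shock distribution, but not on the transitions. It is at most $J(K-1)$.

\begin{proposition}[Main result]\label{prop:main}
Suppose Assumptions \ref{as:R} and \ref{as:count} hold. Let $d=m-n$, and omit the second term in each minimum below if $d=1$.
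\begin{enumerate}
\item[(a)] For almost all transitions, the identified set is finite at exactly those admissible pairs for which $\bs A\bs w\neq\bs 0$, and
\[
\mu(\bs T)\leq\min\left\{\left\lceil\frac sd\right\rceil,\left\lfloor\frac{J(K-1)}{d-1}\right\rfloor\right\}.
\]
\item[(b)] Suppose also that each $\Phi_x$ is real analytic and that some admissible payoff is not flat. Let
\[
t^*\coloneqq\min\left\{\left\lceil\frac sd\right\rceil,\left\lfloor\frac{e}{d-1}\right\rfloor\right\}.
\]
Then $\mu(\bs T)\leq t^*$ for almost all transitions, and $\mu(\bs T)=t^*$ on a set of transitions of positive measure.
\end{enumerate}
\end{proposition}

\noindent\textit{Proof sketch.} If $t$ discount factors rationalize the same data, their relative values are linearly independent by \eqref{eq:factor}. Each of them then imposes $d-1$ conditions on $\bs B$, while the data offer $e$ free directions. This gives the upper bound. For attainment, we perturb a myopic agent to obtain $t^*$ solutions with stochastic transition matrices. A change of basis shows that the solutions can be chosen regular, and the implicit function theorem extends them to an open set of transitions. Appendix \ref{app:main} contains the full argument.

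\medskip

Part (b) covers the logit, nested logit, and probit models. Its second hypothesis is necessary, since $\beta$ is never identified if all admissible payoffs are flat. The exceptional set of transitions does not depend on the true $(\beta,\bs U)$. Thus the bound is not subject to the objection of \citet{ad20b} that a null set of data may contain everything the model can generate.

\subsection{The case in which $\bs u_K$ is known}\label{sec:known}

Suppose the restrictions take the form
\begin{equation}\label{eq:known}
\bs u_K=\bs c_1,\qquad \sum_{k<K}\bs R_{2k}\bs u_k=\bs c_2,
\end{equation}
where the second system consists of $d\geq1$ independent equations. Then $m-n=d$ and $\bs A$ has full column rank $s=J-1$. Moreover, $\beta$ and the data determine $\bs U$ through \eqref{eq:model}, so point identification of $\beta$ identifies the payoff as well.

\begin{corollary}\label{cor:known}
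Suppose the restrictions are \eqref{eq:known}, and let $b(J,K,d)$ be as in \eqref{eq:bound}.
\begin{enumerate}
\item[(a)] For almost all transitions, $|\mathcal B|\leq b(J,K,d)$ at every admissible pair whose payoff is not flat.
\item[(b)] Let $d\leq J-2$, and let the shock distribution be the same in all states. Under the restrictions $\bs u_K=\bs 0$ and $u_1(x^1)=\cdots=u_1(x^{d+1})$, we have $\mu(\bs T)=b(J,K,d)$. This holds for almost all transitions if $K\geq3$, and on a set of positive measure if $K=2$.
\end{enumerate}
\end{corollary}

Neither part requires analyticity. For $d=1$, the corollary shows that the bound $J-1$ of HKS is attained. With $J=100$ and $d=10$, it lowers their bound from $99$ to $10$.

The bound equals one exactly when $d\geq J-1$, or when $K=2$ and $2d\geq J+3$. These are the thresholds for point identification at every payoff that is not flat, and part (b) shows that they cannot be relaxed. For example, consider a binary model in which $\bs u_2=\bs 0$ and $\bs u_1$ is linear in $k\geq2$ parameters. Then $d=J-k$, and the threshold is $J\geq2k+3$.

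\section{Finite Dependence}\label{sec:fd}

The equations in Proposition \ref{prop:form} have an economic interpretation. Let $\bs\lambda_0\t,\ldots,\bs\lambda_{\eta_i}\t$ be the rows of the $i$th block of $\bs G\bs\Gamma\bs R$. Then $f_i(\beta;\bs y)=\sum_j\beta^j\bs\lambda_j\t(\bs U+\bs\Psi)$, and each $\bs\lambda_j\t\bs U$ is known. By \eqref{eq:kcf}, $\sum_j\beta^j\bs\lambda_j\t(\bs E-\beta\bs T)=\bs 0$ for all $\beta$. Comparing coefficients gives
\[
\bs\lambda_0\t\bs E=\bs 0,\qquad
\bs\lambda_{j+1}\t\bs E=\bs\lambda_j\t\bs T\quad(0\leq j<\eta_i),\qquad
\bs\lambda_{\eta_i}\t\bs T=\bs 0.
\]
These signed weights on actions and states describe the difference between two plans. The plans start from the same state distribution and meet again after $\eta_i+1$ periods, and their payoff difference is known in every period. Hence, apart from the points in $\mathcal E$, all information about $\beta$ comes from finite dependence with signed weights.

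When $\bs u_K$ is known, the indices can be read off from ranks. Define $\bs C\coloneqq\sum_{k<K}\bs R_{2k}(\bs Q_k-\bs Q_K)$, and let $\bs O_j$ stack $\bs C,\bs C\bs Q_K,\ldots,\bs C\bs Q_K^{j-1}$. The following lemma is the familiar identification of Kronecker indices with observability indices, adapted to our setting.

\begin{lemma}\label{lem:obs}
Under \eqref{eq:known}, $\rk(\bs O_j)=\sum_i\min\{\eta_i,j\}$ for all $j\geq1$, and $\bs w\in\mathcal V_0$ if and only if $\bs O_j\bs\Xi\bs w=\bs 0$ for all $j$.
\end{lemma}

Thus $\eta_1\leq\rho$ if and only if the rows of $\bs C\bs Q_K^\rho$ lie in the row space of $\bs O_\rho$. The finite dependence condition in Lemma 1 of HKS implies the stronger property that $\bs C\bs Q_K^\rho$ is zero.

\section{An Example with Deterministic Transitions}\label{sec:example}

Proposition \ref{prop:sharp} is exact for each $\bs T$, and Proposition \ref{prop:main} is exact for each $\bs c$. One would like a formula for $\mu(\bs T)$ that is exact for both at once. The following example shows that no such formula can be evaluated in polynomial time unless P${}={}$NP.

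Take $K=2$, logit shocks, and positive integers $\alpha_1,\ldots,\alpha_M$. The states are $o$, $a_0,a_1,a_2$, $g_0,\ldots,g_M$, and $h_1,\ldots,h_M$. Both actions lead from $o$, $a_2$, and each $g_j$ to $o$, and from $a_1$ to $a_2$. From $a_0$, action 1 leads to $a_1$ and action 2 to $o$. From $h_j$, action 1 leads to $g_j$ and action 2 to $g_0$. The restrictions say that $(u_1,u_2)$ equals $(1,1)$ at $a_1$, $(-1,-1)$ at $a_2$, $(\theta_j,-\theta_j)$ at $g_j$, and $(0,0)$ elsewhere, where $\theta_0=1$ and $\sum_{j=1}^M\alpha_j\theta_j=0$.

\begin{proposition}\label{prop:np}
In this model, $\mu(\bs T)=2$ if $\sum_{j=1}^M\alpha_j\theta_j=0$ has a solution in $\{-1,1\}^M$, and $\mu(\bs T)=1$ otherwise. Consequently, computing $\mu(\bs T)$ from rational $(\bs T,\bs R,\bs c)$ is NP-hard.
\end{proposition}

\section{Models of Dynamic Discrete Games}\label{sec:game}

\subsection{Framework and basic assumptions}

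Consider the game of \citet{agm07} as specified in Section 6 of HKS. Each of $N\geq3$ firms has $K$ actions, and action $K$ is inactivity. Shocks are private and independent across firms and periods. The data come from one Markov perfect equilibrium.

Fix a firm. Write the state as $x=(S,\ell,b)$, where $S$ is exogenous with $m_s\times m_s$ transition matrix $\bs F$, $\ell$ is the firm's previous action, and $b$ is the profile of its rivals' previous actions. There are $h\coloneqq K^{N-1}$ rival profiles and $J=K^Nm_s$ states. Let $\bs P_{S,\ell}$ be the $h\times h$ matrix whose $(b,b')$ entry is the probability that the rivals choose $b'$ in state $(S,\ell,b)$. Each entry is a product of the rivals' choice probabilities.

\begin{assumption}\label{as:game}
(a) The firm's payoff from action $K$ is known. (b) For every $k<K$ and every $(S,\ell)$, its payoff $\pi_k(S,\ell,b')$ from action $k$ does not depend on the rivals' previous actions and is invariant to permutations of their current actions $b'$.
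\end{assumption}

Part (a) and the exclusion of lagged actions go back to \citet{psd08}. Part (b) imposes the exchangeability assumption of HKS at all own actions $k<K$ and all $(S,\ell)$. It holds whenever profits depend only on how many rivals take each action.

Given the rivals' behavior, the firm solves a problem of the form in Section \ref{sec:single}, with
\begin{equation}\label{eq:gameQ}
(\bs Q_k\bs V)(S,\ell,\cdot)=\bs P_{S,\ell}\sum_{S'}F(S,S')V(S',k,\cdot),\qquad
u_k(S,\ell,\cdot)=\bs P_{S,\ell}\,\pi_k(S,\ell,\cdot)\quad(k<K),
\end{equation}
and $\bs u_K$ known. The identified set of its discount factor is defined as before.

\subsection{Identification of $\beta$ under exchangeability}

Define
\[
\nu\coloneqq h-\binom{N+K-2}{K-1},\qquad
\rho\coloneqq1+\left\lceil\frac{h-1}{(K-1)\nu}\right\rceil .
\]
The binomial coefficient counts the rival profiles up to permutation. Hence $\nu$ is the number of restrictions that exchangeability places on $\pi_k(S,\ell,\cdot)$.

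\begin{proposition}\label{prop:game}
Suppose Assumption \ref{as:game} holds. Outside the zero set of a nonzero polynomial in $\bs F$ and the rivals' choice probabilities, the following statements are true.
\begin{enumerate}
\item[(a)] $\eta_1=\rho$. Moreover, $\rho=4$ if $(N,K)=(3,2)$, and $\rho\leq3$ in all other cases.
\item[(b)] If $u_K(S,K,b)+\psi_K(S,K,b)$ varies with $b$ for some $S$, then the identified set of the firm's discount factor has at most $\rho$ points.
\end{enumerate}
\end{proposition}

With logit shocks and $\bs u_K=\bs 0$, the condition in (b) says that the probability that an inactive firm stays out depends on what its rivals did in the previous period. In an entry game with six firms and ten market sizes, Proposition 7 of HKS gives polynomials of degree up to $640$. Proposition \ref{prop:game} gives cubics.

If the rivals' payoffs are unrestricted, all interior choice probabilities of the rivals arise in some equilibrium, and the excluded set is negligible among them. If Assumption \ref{as:game} is imposed on every firm, the equilibrium probabilities may lie in a lower-dimensional set. The requirement should then be checked in the data. It is a rank condition, stated in Appendix \ref{app:game}.

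\section{Conclusion}\label{sec:conclusion}

Under linear restrictions on payoffs, the discount factor solves polynomial equations whose degrees add up to at most $J-1$. For generic transitions the degrees are nearly equal, and we have determined the largest number of discount factors that the data can fail to separate. Exchangeability keeps this number at four or less in games of any size, subject to a rank condition. We have not shown that the bound for games is attained by equilibrium data, and we have not addressed inference.

\appendix

\section{Proofs of Propositions and Lemmas}

\subsection{Proof of Proposition \ref{prop:form}}

Since $\bs L_\eta(0)$ has rank $\eta$, setting $\beta=0$ in \eqref{eq:kcf} gives (a).

The equation $(\bs A-\beta\bs B)\bs w=\bs y$ separates across the blocks of \eqref{eq:kcf}. Its $i$th block is $(\tau-\beta)q_i(\tau;\bs w)=f_i(\tau;\bs y)$, which is solvable if and only if $f_i(\beta;\bs y)=0$. The $\bs W$ block is always solvable, and the $\bs N$ block is solvable when $\beta\notin\mathcal E$. With \eqref{eq:idset}, this proves (b) and \eqref{eq:factor}. If $q_i\neq0$, then $f_i$ is a nonzero polynomial of degree at most $\eta_i$. If all $q_i$ vanish, so do all $f_i$. The rest of (c) now follows from (b). \qed

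\subsection{Proof of Proposition \ref{prop:sharp}}

(a) Necessity follows from Proposition \ref{prop:form}(c). For sufficiency, note that $\bs y$ takes every value in $\R^m$ as $\bs c$ varies. Given distinct $\beta_1,\ldots,\beta_t$ with $t\leq\eta_1$, take $f_1=\prod_l(\tau-\beta_l)$ and set all other blocks of $\bs G\bs y$ to zero. Then $\mathcal B=\{\beta_1,\ldots,\beta_t\}$.

Next let $\mathcal F\subseteq\mathcal E$. Choose $\beta_*$ with $\bs N(\beta_*)$ nonsingular, and write $\bs N(\beta)=(\bs I-(\beta-\beta_*)\bs Z)\bs N(\beta_*)$. For $\beta\in\mathcal E$, the left null space of $\bs N(\beta)$ is the left eigenspace of $\bs Z$ for the eigenvalue $1/(\beta-\beta_*)$. Eigenspaces for distinct eigenvalues are linearly independent. Hence some vector is orthogonal to the spaces with $\beta\in\mathcal E\setminus\mathcal F$ and to none of those with $\beta\in\mathcal F$. Use it as the $\bs N$ block of $\bs G\bs y$, and set the other blocks to zero. Then $\mathcal B=[0,1)\setminus\mathcal F$.

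(b) Choose $\bs w$ with $q_1=\prod_{l\geq2}(\tau-\beta_l)$ and all other blocks of $\bs H^{-1}\bs w$ zero. Then $(\bs A-\beta_1\bs B)\bs w$ is the first vector $\bs y$ constructed in (a). It suffices to find an admissible pair $(\beta_1,\bs U)$ with relative values $\bs w$.

Start from any admissible $\bs U$. Put $\bs V=\bs\Xi\bs w+\kappa\bs 1$ and $\bs v=\bs U+\beta_1\bs T\bs V$. The difference $V(x)-\Phi_x(\bs v(x))$ grows in $\kappa$ at the rate $1-\beta_1$, so it is positive at every $x$ for large $\kappa$. Let $k$ be the unrestricted action. Raising $u_k(x)$ increases $\Phi_x(\bs v(x))$ continuously and without bound, and it affects no other state. We can therefore reach $V(x)=\Phi_x(\bs v(x))$ at every $x$ while keeping $\bs U$ admissible. \qed

\subsection{Proof of Lemma \ref{lem:generic}}\label{app:generic}

The first $n$ columns $\bs T\bs\Xi$ are coordinates on the space of transitions, and $\bs\Gamma\bs R$ has full row rank. So $\bs B$ is a surjective linear function of these coordinates. Null sets and proper algebraic sets of $m\times n$ matrices $\bs B$ therefore pull back to sets of the same kind, and we may work with $\bs B$.

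Put $d=m-n$. Let $\eta_1^\circ\geq\cdots\geq\eta_d^\circ$ take values in $\{\lfloor s/d\rfloor,\lceil s/d\rceil\}$ and sum to $s$. Define the $m\times n$ reference pencil
\begin{equation}\label{eq:ref}
\bs A^\circ-\beta\bs B^\circ\coloneqq\diag\big(\bs L_{\eta_1^\circ}(\beta),\ldots,\bs L_{\eta_d^\circ}(\beta),-\beta\bs I_{n-s}\big).
\end{equation}
Since $\rk(\bs A^\circ)=s$, some $\bs B$ makes $\bs A-\beta\bs B$ equal to \eqref{eq:ref} up to changes of basis.

For any $\bs B$, let $\delta_j$ be the dimension of the space of polynomial row vectors of degree less than $j$ that annihilate $\bs A-\beta\bs B$ identically in $\beta$. The polynomial left null vectors of $\bs L_\eta(\beta)$ are the multiples of $(1,\beta,\ldots,\beta^\eta)$, and the blocks $\bs N$ and $\bs W$ have none. Hence $\delta_j=\sum_i\max\{j-\eta_i,0\}$. Also, $\delta_j$ is the nullity of a matrix whose entries are affine in $\bs B$.

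Put $j_0=\lfloor s/d\rfloor$ and $j_1=\lceil s/d\rceil$. The reference pencil satisfies
\[
\rk(\bs B)=n,\qquad\delta_{j_0}=0,\qquad\delta_{j_1}\leq j_1d-s.
\]
These conditions say that certain minors do not vanish, so they hold outside a proper algebraic set.

The first condition implies that there are $m-n$ indices and no $\bs W$ block. The second gives $\eta_i\geq j_0$. The third and Proposition \ref{prop:form}(a) give
\[
\sum_i\max\{j_1-\eta_i,0\}\leq j_1d-s\leq\sum_i(j_1-\eta_i).
\]
Thus $\eta_i\leq j_1$ and $\sum_i\eta_i=s$. Finally, $s=\rk(\bs A)=\sum_i\eta_i+\rk(\bs N(0))$ forces $\bs N(0)$ to be zero, so $\mathcal V_0=\Ker(\bs A)$. \qed

\subsection{Proof of Proposition \ref{prop:main}}\label{app:main}

\paragraph{Preliminaries.} We have $\bs\Psi(\bs z)=\bs E\bs\psi_K-(\bs z,\bs 0)$ and $\Ran(\bs\Gamma\bs R\bs E)=\Ran(\bs A)$. The vectors $(\bs z,\bs 0)$ and $\Ran(\bs E)$ together span $\R^{JK}$, and $\bs\Gamma\bs R$ is onto. Hence, modulo $\Ran(\bs A)$, $\bs y(\bs z)$ is a surjective affine function of $\bs z$. It follows that
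\begin{equation}\label{eq:transv}
\mathcal T(\bs z)+\Ran(\bs A)=\R^m\quad\text{for all }\bs z,
\end{equation}
and that $\mathcal Z_0\coloneqq\{\bs z:\bs y(\bs z)\in\Ran(\bs A)\}$ is an affine subspace of codimension $m-s\geq d$. Note that $0\in\mathcal B(\bs z)$ if and only if $\bs z\in\mathcal Z_0$. By \eqref{eq:transv}, $e\geq d-1$, and so $t^*\geq1$.

\paragraph{Upper bounds.} Proposition \ref{prop:form} and Lemma \ref{lem:generic} give the finiteness claim in (a) and the bound $\lceil s/d\rceil$. For the other bound, let $d\geq2$. Put $\bar e=J(K-1)$ in part (a) and $\bar e=e$ in part (b), and let $t=\lfloor\bar e/(d-1)\rfloor+1$. Then $t\geq2$ and $t(d-1)>\bar e$.

Suppose $\mathcal B(\bs z)$ is finite and contains distinct points $\beta_1,\ldots,\beta_t$. Then some $f_i(\cdot\,;\bs y)$ is nonzero, so $\bs y\neq\bs 0$. Put $\hat{\bs y}=\bs y/\|\bs y\|$, and choose $\bs w_l$ with $(\bs A-\beta_l\bs B)\bs w_l=\hat{\bs y}$. The polynomials $q_i(\tau;\bs w_l)=f_i(\tau;\hat{\bs y})/(\tau-\beta_l)$, $l=1,\ldots,t$, are linearly independent, because the functions $1/(\tau-\beta_l)$ are. Hence the $\bs w_l$ are linearly independent.

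Let $\beta_1,\ldots,\beta_{t'}$ be the nonzero points. Either $t'=t$, or $t'=t-1$ and $\bs z\in\mathcal Z_0$. For $l\leq t'$,
\[
\bs B\bs w_l=(\bs A\bs w_l-\hat{\bs y})/\beta_l .
\]
Complete $\bs w_1,\ldots,\bs w_{t'}$ to a basis with $n-t'$ unit vectors, for which there are finitely many choices. For each choice, $\bs B$ is a smooth function of $\hat{\bs y}(\bs z)$, the pairs $(\beta_l,\bs w_l)_{l\leq t'}$, and the images of the unit vectors under $\bs B$. Apart from $\bs z$, the number of scalar arguments is
\[
t'+nt'+m(n-t')=mn-t'(d-1).
\]
We show that each of these finitely many maps has a null image in the $mn$-dimensional space of matrices $\bs B$.

In part (a), $\bs z$ has dimension $\bar e$ if $t'=t$ and at most $\bar e-d$ if $t'=t-1$. In both cases the map is continuously differentiable on a domain of dimension at most $mn+\bar e-t(d-1)<mn$. Its image is therefore null.

In part (b), the derivative of $\hat{\bs y}(\bs z)$ has rank $\dim\mathcal T(\bs z)-1\leq e$. For $\bs z\in\mathcal Z_0$, both $\bs y$ and its derivatives along $\mathcal Z_0$ lie in $\mathcal T(\bs z)\cap\Ran(\bs A)$. By \eqref{eq:transv}, this space has dimension at most $e+1-d$. So the derivative of $\hat{\bs y}$ along $\mathcal Z_0$ has rank at most $e-d$. In both cases the map is analytic, and its derivative has rank at most $mn+e-t(d-1)<mn$ everywhere. Every value is then a critical value, and the image is null by the theorem of \citet{sard42}.

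\paragraph{Attainment.} The next lemma does not assume analyticity.

\begin{lemma}\label{lem:attain}
Suppose Assumptions \ref{as:R} and \ref{as:count} hold, and let $1\leq t\leq\lceil s/d\rceil$. Let $\bs U^\circ$ be admissible and not flat, and let $\bs z^\circ$ be generated by $(0,\bs U^\circ)$. Suppose there are points $\bs z$ arbitrarily close to $\bs z^\circ$ with $\dim\mathcal T(\bs z)\geq t(d-1)+1$. Then $\mu(\bs T)\geq t$ for almost all $\bs T$ in a nonempty open set of transitions.
\end{lemma}

\begin{proof}
The condition on $\dim\mathcal T(\bs z)$ is open, and $\mathcal Z_0$ is a proper affine subspace. We may therefore take the points $\bs z$ outside $\mathcal Z_0$. The strictly positive transitions map onto an open set $\mathcal O$ of matrices $\bs B$. The set $\mathcal O$ contains zero, which is the image of the uniform transition. Fix distinct $\beta_1,\ldots,\beta_t\in(0,1)$.

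\emph{Step 1: $t$ solutions with $\bs B\in\mathcal O$.} Write $\prod_l(1-\tau/\beta_l)=1+\sum_{j=1}^t\phi_j\tau^j$. Let $\bs o_0\neq\bs 0$ be the relative values of $(0,\bs U^\circ)$, so that $\bs y(\bs z^\circ)=\bs A\bs o_0$. Since $t\leq n$, we can extend $\bs o_0$ to linearly independent vectors $\bs o_0,\ldots,\bs o_{t-1}$. Put $\bs o_t=\bs 0$ and $\bs\xi=\bs A\bs o_0-\bs y(\bs z)$. For $\epsilon>0$, define
\[
\bs B\bs o_{j-1}=\epsilon\bs A\bs o_j-\epsilon^{1-j}\phi_j\bs\xi,\qquad j=1,\ldots,t,
\]
and let $\bs B$ vanish on a fixed complement of the span of these vectors. With $\bs w(\tau)=\sum_{j<t}(\epsilon\tau)^j\bs o_j$, we obtain
\[
(\bs A-\tau\bs B)\bs w(\tau)=\bs A\bs o_0+\sum_{j=1}^t\phi_j\tau^j\bs\xi=\bs y(\bs z)+\bs\xi\prod_l(1-\tau/\beta_l).
\]
Thus $\bs w_l=\bs w(\beta_l)$ solves $(\bs A-\beta_l\bs B)\bs w_l=\bs y(\bs z)$. The $\bs w_l$ are independent because a Vandermonde matrix is nonsingular. Taking $\epsilon$ small, and then $\bs z$ close to $\bs z^\circ$, gives $\bs B\in\mathcal O$. Fix this $\bs z$, and write $\bs y=\bs y(\bs z)$ and $\mathcal T=\mathcal T(\bs z)$.

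\emph{Step 2: regular solutions are dense.} Let $\mathcal I$ be the set of pairs $(\bs B,\bs\Omega)$ such that $\bs\Omega=[\bs w_1,\ldots,\bs w_t]$ has rank $t$ and $(\bs A-\beta_l\bs B)\bs w_l=\bs y$ for all $l$. Let $\bs\Theta$ have the columns $(\bs A\bs w_l-\bs y)/\beta_l$. Then $\mathcal I$ is the image of the rational map
\[
(\bs B',\bs\Omega)\mapsto\big(\bs B'+(\bs\Theta-\bs B'\bs\Omega)(\bs\Omega\t\bs\Omega)^{-1}\bs\Omega\t,\ \bs\Omega\big),
\]
which is defined for all $\bs B'$ and all $\bs\Omega$ of rank $t$. Consequently, a polynomial that is nonzero at one point of $\mathcal I$ is nonzero on a dense subset of $\mathcal I$.

Call a point of $\mathcal I$ \emph{regular} if $\bs A\bs w_1\neq\bs 0$ and the linear map
\begin{equation}\label{eq:deriv}
\big(\dot{\bs y},(\dot\beta_l,\dot{\bs w}_l)_{l\leq t}\big)\mapsto\big((\bs A-\beta_l\bs B)\dot{\bs w}_l-\dot\beta_l\bs B\bs w_l-\dot{\bs y}\big)_{l\leq t}
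\end{equation}
from $\mathcal T\times\R^{t(n+1)}$ to $\R^{mt}$ is onto. Regularity is the nonvanishing of a polynomial in $(\bs B,\bs\Omega)$. So it suffices to find one regular point, without requiring $\bs B\in\mathcal O$.

We first work with the reference pencil \eqref{eq:ref}. Let $\bs y^\circ$ have $f_1=\prod_l(\tau-\beta_l)$, and let $\bs w_l^\circ$ have $q_1=f_1/(\tau-\beta_l)$, with all other blocks zero. This is possible because $t\leq\eta_1^\circ$. The $\bs w_l^\circ$ are independent, $(\bs A^\circ-\beta_l\bs B^\circ)\bs w_l^\circ=\bs y^\circ$, and $\bs A^\circ\bs w_1^\circ\neq\bs 0$. Also $\bs y^\circ\notin\Ran(\bs A^\circ)$, because $f_1(0)\neq0$.

The space $\Ran(\bs A^\circ-\beta_l\bs B^\circ)$ consists of the vectors whose polynomials all vanish at $\beta_l$. The only nonzero block of $\bs B^\circ\bs w_l^\circ$ is the first, and it does not vanish at $\beta_l$. Hence this space and this vector together span $\{\dot{\bs y}:f_i(\beta_l;\dot{\bs y})=0\text{ for }i\geq2\}$. The analogue of \eqref{eq:deriv} for a subspace $\mathcal T^\circ$ is therefore onto if and only if the evaluation map
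\[
\dot{\bs y}\mapsto\big(f_i(\beta_l;\dot{\bs y})\big)_{i\geq2,\ l\leq t}
\]
takes $\mathcal T^\circ$ onto $\R^{t(d-1)}$. On all of $\R^m$ the evaluation map is onto, because $t\leq\eta_i^\circ+1$ for every $i$.

Let $\mathcal T^\circ$ be spanned by $\bs y^\circ$ and $\dim\mathcal T-1$ generic vectors. Then $\dim\mathcal T^\circ=\dim\mathcal T$. Since $\dim\mathcal T-1\geq t(d-1)$, the evaluation map is onto on $\mathcal T^\circ$. Since $\dim\mathcal T\geq m-s$ by \eqref{eq:transv} and $\bs y^\circ\notin\Ran(\bs A^\circ)$, we also have $\mathcal T^\circ+\Ran(\bs A^\circ)=\R^m$.

We now transfer this configuration to $\bs A$. Take a basis of $\mathcal T\cap\Ran(\bs A)$. Extend it to a basis of $\Ran(\bs A)$, and separately to a basis of $\mathcal T$ whose first new vector is $\bs y$. The latter is possible because $\bs z\notin\mathcal Z_0$. By \eqref{eq:transv}, the union is a basis of $\R^m$. The same construction applies to $(\bs y^\circ,\mathcal T^\circ,\Ran(\bs A^\circ))$, with the same dimensions. So some nonsingular $\bs G_0$ maps this triple to $(\bs y,\mathcal T,\Ran(\bs A))$. The $m\times n$ matrices $\bs G_0\bs A^\circ$ and $\bs A$ have the same column space, so $\bs G_0\bs A^\circ=\bs A\bs H_0$ for some nonsingular $\bs H_0$. Then $\bs B=\bs G_0\bs B^\circ\bs H_0^{-1}$ and $\bs w_l=\bs H_0\bs w_l^\circ$ form a regular point of $\mathcal I$.

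\emph{Step 3: an open set of transitions.} By Steps 1 and 2, there is a regular point with $\bs B\in\mathcal O$. Consider the equations
\[
(\bs A-\beta_l'\bs B')\bs w_l'=\lambda\,\bs y(\bs z'),\qquad l=1,\ldots,t,
\]
in the unknowns $\lambda$, $\bs z'$, and $(\beta_l',\bs w_l')_{l\leq t}$. At $\bs B'=\bs B$ they are solved by $1$, $\bs z$, and $(\beta_l,\bs w_l)_{l\leq t}$. The derivative in the unknowns has the same image as \eqref{eq:deriv}, so it is onto. By the implicit function theorem, every $\bs B'$ near $\bs B$ admits a solution with $\lambda\neq0$, $\bs A\bs w_1'\neq\bs 0$, and distinct $\beta_l'\in(0,1)$. Hence $\mathcal B(\bs z')$ has at least $t$ points. If $\bs B'$ satisfies the conclusion of Lemma \ref{lem:generic}, then $\bs w_1'/\lambda\notin\mathcal V_0$. Some $f_i(\cdot\,;\bs y(\bs z'))$ is then nonzero, and $\mathcal B(\bs z')$ is finite. This neighborhood of $\bs B$ pulls back to a nonempty open set of strictly positive transitions.
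\end{proof}

In part (b), analyticity implies that $\dim\mathcal T(\bs z)=e+1$ on a dense set. Since $t^*(d-1)\leq e$, Lemma \ref{lem:attain} applies with $t=t^*$. Together with the upper bound, this completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:known}}

Under \eqref{eq:known}, $\bs R\bs E$ is injective and $\bs R\bs 1=\bs R\bs E\bs 1$, so $\bs A$ is injective. Thus $s=J-1$, and $\bs A\bs w\neq\bs 0$ if and only if the payoff is not flat. Part (a) follows from Proposition \ref{prop:main}(a).

For (b) with $K\geq3$, action 2 is unrestricted. Proposition \ref{prop:sharp}(b) and Lemma \ref{lem:generic} give $\mu(\bs T)=\eta_1=\lceil(J-1)/d\rceil$ for almost all transitions.

For $K=2$, we apply Lemma \ref{lem:attain} with $t=b(J,2,d)$. Let $\bs u_1^\circ$ be the indicator of $x^J$ and $\bs u_2^\circ=\bs 0$. This payoff is admissible because $d\leq J-2$, and it is not flat. If $d=1$, the condition on $\mathcal T(\bs z)$ follows from \eqref{eq:transv}. If $d\geq2$, it suffices to show that $\dim\mathcal T(\bs z)=J+1$ whenever $z(x^1),z(x^2),z(x^3)$ are distinct.

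Put $\sigma(z)=\Phi(z,0)$. By full support, $\sigma$ is strictly convex with $\sigma'>0$. Write the restrictions on $\bs u_1$ as $\bs D\bs u_1=\bs 0$. Then
\[
\bs R\bs 1=(\bs 1,\bs 0),\qquad
\bs c+\bs R\bs\Psi=\big(\bs\psi_2,\ \bs D(\bs\psi_2-\bs z)\big),\qquad
\psi_2(x)=\sigma(z(x)).
\]
We must show that these two vectors and the $J$ partial derivatives of the second are linearly independent. Suppose a combination with coefficients $\kappa$, $\lambda$, and $\dot{\bs z}$ vanishes. Its first block gives
\begin{equation}\label{eq:tangent}
\kappa+\lambda\sigma(z(x))+\sigma'(z(x))\,\dot z(x)=0\quad\text{for all }x.
\end{equation}
The second block then reduces to $\bs D(\lambda\bs z+\dot{\bs z})=\bs 0$. So $\lambda z(x)+\dot z(x)$ has a common value $\omega$ at $x^1,x^2,x^3$.

If $\lambda\neq0$, then \eqref{eq:tangent} says that the tangents to $\sigma$ at $z(x^1),z(x^2),z(x^3)$ all pass through the point $(\omega/\lambda,-\kappa/\lambda)$. This is impossible, since at most two tangents of a strictly convex function pass through any point. Hence $\lambda=0$, and $\kappa+\omega\sigma'(z(x))=0$ at three distinct slopes. Thus $\kappa=0$, and \eqref{eq:tangent} gives $\dot{\bs z}=\bs 0$. \qed

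\subsection{Proof of Lemma \ref{lem:obs}}

We use the subspace recursion known as a Wong sequence \citep{bt12}. Put $\mathcal V^0=\R^n$ and $\mathcal V^{j+1}=\{\bs w:\bs B\bs w\in\bs A\mathcal V^j\}$.

Because $\bs A$ is injective, \eqref{eq:kcf} has no $\bs W$ block and $\bs N(0)$ is nonsingular. On an $\bs L$ block, $\bs A$ is multiplication by $\tau$ and $\bs B$ is the inclusion. By induction, $\mathcal V^j$ consists of the $\bs w$ for which $\tau^j$ divides every $q_i$. It therefore has codimension $\sum_i\min\{\eta_i,j\}$, and it equals $\mathcal V_0$ for $j\geq\eta_1$.

On the other hand, $\bs B\bs w=\bs A\bs w'$ holds if and only if $\bs R\bs T\bs\Xi\bs w=\bs R\bs E\bs V'$ for some $\bs V'$ that differs from $\bs\Xi\bs w'$ by a constant. Under \eqref{eq:known}, this equation says that $\bs V'=\bs Q_K\bs\Xi\bs w$ and $\bs C\bs\Xi\bs w=\bs 0$. Since $\bs O_j\bs 1=\bs 0$, induction gives $\mathcal V^j=\Ker(\bs O_j\bs\Xi)$, and this space has codimension $\rk(\bs O_j)$. \qed

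\subsection{Proof of Proposition \ref{prop:np}}

The Bellman equation gives $V(a_2)=V(o)-1$, $V(a_1)=V(o)+1-\beta$, and $V(g_j)=V(o)+\log\cosh\theta_j$. Hence
\[
z(a_0)=\beta(1-\beta),\qquad z(g_j)=2\theta_j,\qquad z(h_j)=\beta\log\frac{\cosh\theta_j}{\cosh1},
\]
and all other contrasts are zero. The data identify every $\theta_j$. If some $|\theta_j|\neq1$, then $z(h_j)$ identifies $\beta$. Otherwise the identified set is $\{\beta,1-\beta\}\cap[0,1)$. This proves the first claim. Deciding whether $\sum_j\alpha_j\theta_j=0$ has a solution in $\{-1,1\}^M$ is the \textsc{Partition} problem, which is NP-complete \citep{karp72}. The model has $2M+5$ states and can be written down in polynomial time. \qed

\subsection{Proof of Proposition \ref{prop:game}}\label{app:game}

\emph{Step 1: the rank condition.} Call a function of the rival profile \emph{symmetric} if it is invariant to permutations. Let $\bs\Lambda$ be a $\nu\times h$ matrix whose null space is the set of symmetric functions. Suppose $\bs F$ and all $\bs P_{S,\ell}$ are nonsingular. By \eqref{eq:gameQ}, Assumption \ref{as:game} is then equivalent to \eqref{eq:known} with the restrictions $\bs\Lambda\bs P_{S,\ell}^{-1}u_k(S,\ell,\cdot)=\bs 0$ for $k<K$. The blocks of $\bs C\bs V$ are
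\[
\bs\Lambda\sum_{S'}F(S,S')\big[V(S',k,\cdot)-V(S',K,\cdot)\big].
\]
Hence $\bs C$ has the same null space as the fixed matrix $\bs C_0$ that maps $\bs V$ to the vectors $\bs\Lambda[V(S,k,\cdot)-V(S,K,\cdot)]$, for $k<K$ and all $S$. Its rank is $(K-1)\nu m_s$. The matrix $\bs O_j^0$ that stacks $\bs C_0,\ldots,\bs C_0\bs Q_K^{j-1}$ has the same null space as $\bs O_j$. Its entries are polynomials in $\bs F$ and the rivals' choice probabilities.

Let $\mathcal V_*$ be the set of $\bs V\in\Ker(\bs C_0)$ for which $V(S,K,\cdot)$ is constant for each $S$. Its codimension is $[(K-1)\nu+h-1]m_s$. For $\bs V\in\mathcal V_*$, the vector $\bs Q_K\bs V$ depends on $S$ alone and so lies in $\mathcal V_*$. Thus $\mathcal V_*\subseteq\Ker(\bs O_j^0)$ for every $j$. The rank condition of the proposition is that $\bs F$ and all $\bs P_{S,\ell}$ are nonsingular and that
\begin{equation}\label{eq:rankgame}
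\rk(\bs O_\rho^0)\geq[(K-1)\nu+h-1]m_s.
\end{equation}

\emph{Step 2: its consequences.} Under the rank condition, $\Ker(\bs O_j)=\mathcal V_*$ for all $j\geq\rho$. By Lemma \ref{lem:obs}, $\eta_1\leq\rho$, the indices sum to $[(K-1)\nu+h-1]m_s$, and $(K-1)\nu m_s$ of them are positive. The largest index is at least the average of the positive ones, so $\eta_1=\rho$.

Lemma \ref{lem:obs} also shows that $\bs w\in\mathcal V_0$ if and only if $\bs V\in\mathcal V_*$. In that case $\bs u_K+\bs\psi_K=(\bs I-\beta\bs Q_K)\bs V$, evaluated at $(S,K,b)$, does not depend on $b$. Part (b) now follows from Proposition \ref{prop:form}(c).

\emph{Step 3: the rank condition is generic.} The determinants are nonzero polynomials, as we see by taking $\bs F=\bs I$ and letting each rival repeat its previous action. It remains to verify \eqref{eq:rankgame} at one parameter value. Take $\bs F=\bs I$, and let the rivals behave deterministically, as follows.

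Label the profiles $0,\ldots,h-1$ so that the labels $\nu,\ldots,h-1$ contain one representative of each permutation class. Put $\gamma=\min\{(K-1)\nu,h-1\}$ and $\varsigma(b)=b+\gamma \bmod h$. For $k<K$, put
\[
g_k(b)=\begin{cases}\min\{(K-1)b+k,\ h-1\}&\text{if }b<\nu,\\ b&\text{if }b\geq\nu.\end{cases}
\]
The rivals play $\varsigma(b)$ in state $(S,K,b)$ and $\varsigma(g_k(b))$ in state $(S,k,b)$.

Let $\bs V\in\Ker(\bs O_\rho^0)$. Fix $S$, and put $Y=V(S,K,\cdot)$. For $j\geq1$,
\[
(\bs Q_K^j\bs V)(S,K,b)=Y(\varsigma^j(b)),\qquad(\bs Q_K^j\bs V)(S,k,b)=Y(\varsigma^j(g_k(b))).
\]
For $1\leq j\leq\rho-1$, the difference of these two functions is symmetric. It vanishes at every representative, so it vanishes everywhere.

Each label $b'\in\{1,\ldots,\gamma\}$ equals $g_k(b)$ for some $k$, with $b=\lfloor(b'-1)/(K-1)\rfloor<b'$. Hence $Y\circ\varsigma^j$ is constant on $\{0,\ldots,\gamma\}$. That is, $Y$ is constant on $\{j\gamma,\ldots,(j+1)\gamma\}$ modulo $h$. For $j=1,\ldots,\rho-1$, consecutive intervals overlap. Together they cover all labels, because $(\rho-1)\gamma\geq h-1$. So $Y$ is constant and $\bs V\in\mathcal V_*$, which proves \eqref{eq:rankgame}.

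\emph{Step 4: the size of $\rho$.} If $K=2$, then $\nu=2^{N-1}-N$. This gives $\rho=4$ for $N=3$. For $N\geq4$, we have $2^{N-1}\geq2N-1$, so $2\nu\geq h-1$ and $\rho\leq3$.

If $K\geq3$, all permutation classes other than the $K$ constant profiles have at least two elements. Hence $\nu\geq(h-K)/2$. Since $h\geq K^2$, we obtain $2(K-1)\nu\geq2(h-K)\geq h-1$, and again $\rho\leq3$. \qed

\end{document}
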